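\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\DeclareMathOperator{\sd}{sd}
\newcommand{\sub}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that 6-geodesic cycles are fully geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with positive edge lengths. A subgraph $H$ is \emph{$k$-geodesic} if any $k$ or fewer of its vertices can be connected as cheaply in~$H$ as in~$G$, and \emph{fully geodesic} if this holds for all~$k$. Wei\ss{}auer proved that 6-geodesic cycles are fully geodesic.

We give a short proof of this theorem. It consists of one double count, made at an edge of a cubic tree with at least three leaves on each side. Seven leaves guarantee such an edge, which explains the number~6. We also recover Wei\ss{}auer's classification of the minimal obstructions and his theorem that 2-geodesic trees are fully geodesic.
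\end{abstract}

\section{Introduction}

Let $G$ be a graph in which each edge $e$ has a length $\ell(e)>0$, and write $\ell(H)$ for the total length of the edges of a subgraph~$H$. A \emph{Steiner tree} for a set $A\sub V(G)$ is a shortest connected subgraph containing~$A$. Its length is the \emph{Steiner distance} $\sd_G(A)$. A subgraph $H$ is \emph{$k$-geodesic in~$G$} if $\sd_H$ and $\sd_G$ agree on all sets of at most $k$ vertices of~$H$, and \emph{fully geodesic} if they agree on all subsets of~$V(H)$.

These two notions are due to Wei\ss{}auer~\cite{W}; see also~\cite{thesis}. He showed that for trees and cycles, sets of bounded size already decide whether the subgraph is fully geodesic.

\begin{theorem}[\cite{W}]\label{thm:tree}
Every 2-geodesic tree in $G$ is fully geodesic.
\end{theorem}

\begin{theorem}[\cite{W}]\label{thm:cycle}
Every 6-geodesic cycle in $G$ is fully geodesic.
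\end{theorem}

Our aim is a simpler proof of Theorem~\ref{thm:cycle}, the main result of~\cite{W}. The argument given there, which is the only earlier one we know of, studies a minimal obstruction~$T$ for the cycle~$C$, called a shortcut tree. It shows that $T\cup C$ is planar, using MacLane's theorem, and deduces from a drawing that $T\cup C$ is 3-regular. It then finds a central vertex of~$T$ by orienting edges, compares the arcs around this vertex with $\ell(C)/2$, and concludes with a closed walk through six chosen leaves.

None of these steps is needed here. Edges of length zero make $T$ cubic at no cost. If $T$ has seven or more leaves, some edge has at least three on each side. Four subtrees around this edge cover $T$ twice, and the four corresponding paths in~$C$ turn out to be too long.

We keep from~\cite{W} the notion of a shortcut tree, the two observations in Lemma~\ref{lem:basic}, and the idea of covering $T$ twice. The closest precursor of our count is the closed walk through four leaves in the proof of \cite[Lemma~5.5]{W}; the same pattern underlies the four-point condition for tree metrics~\cite{Buneman}. The new point is to use four entire branches in place of four leaves, and to do so at a balanced edge. It then no longer matters which way round the cycle the paths run.

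Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:tools} provides two elementary lemmas. Section~\ref{sec:trees} illustrates the method on Theorem~\ref{thm:tree} and is not used later. We prove Theorem~\ref{thm:cycle} in Section~\ref{sec:cycles}. As a supplement, Section~\ref{sec:five} derives the list of all shortcut trees for cycles and shows that the number~6 is sharp. No result of~\cite{W} is assumed.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges, but no loops. Edge lengths are positive, except that our auxiliary trees may have edges of length zero.

We write $L(T)$ for the set of leaves of a tree~$T$. For an edge $e$ of~$T$, the two components of $T-e$ divide $L(T)$ into two non-empty sets, the \emph{sides} of~$e$. The edge is \emph{balanced} if both sides have at least three elements. A tree is \emph{cubic} if all its vertices have degree 1 or~3. An \emph{interval} of a cycle is a set of vertices that induces a path.

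We use two operations. To \emph{suppress} a vertex of degree~2, replace it and its two edges by one edge of the same total length. To \emph{split} a vertex $t$ of degree at least~4 in a tree, move two of its edges to a new vertex and join that vertex to~$t$ by an edge of length zero. In a tree, both operations preserve the set of leaves, the total length and the Steiner distance of every set of leaves. Repeating them makes any tree with at least two leaves cubic.

\section{A small toolbox}\label{sec:tools}

Let $H$ be a connected graph, and let $T$ be a tree that shares with~$H$ its leaves and nothing else. Then $T$ is a \emph{shortcut tree for~$H$} if
\begin{enumerate}
\item[(S1)] $\ell(T)<\sd_H(L(T))$, and
\item[(S2)] $\sd_H(B)\le\sd_T(B)$ for all non-empty $B\subsetneq L(T)$.
\end{enumerate}
This is the definition in~\cite{W}, except that edges of $T$ may now have length zero. As a result, shortcut trees remain shortcut trees under both of our operations.

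\begin{lemma}\label{lem:cubic}
If a connected subgraph $H\sub G$ is $k$-geodesic but not fully geodesic, then $H$ has a cubic shortcut tree with more than $k$ leaves.
\end{lemma}

\begin{proof}
Choose an inclusion-minimal set $A\sub V(H)$ with $\sd_G(A)<\sd_H(A)$, so that $|A|>k$. Let $R$ be a Steiner tree for~$A$ in~$G$. Its leaves lie in~$A$, we have $\ell(R)<\sd_H(A)$, and $\sd_H(B)=\sd_G(B)\le\sd_R(B)$ for all non-empty $B\subsetneq A$. Take a copy of~$R$ disjoint from~$H$ and join each $a\in A$ to its copy by an edge of length zero. This is a shortcut tree with leaf set~$A$. Make it cubic by suppressing and splitting vertices.
\end{proof}

The second lemma is folklore.

\begin{lemma}\label{lem:balanced}
Every cubic tree with at least seven leaves has a balanced edge.
\end{lemma}

\begin{proof}
Some side has at least three elements, for instance the complement of a single leaf. Let $X$ be a smallest such side. As the tree is cubic, $X$ is the union of two smaller sides. Hence $|X|\le 2+2$, and at least three leaves lie outside~$X$.
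\end{proof}

\section{Shortcuts for trees}\label{sec:trees}

For trees, it is enough to count at a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Suppose that a tree $H\sub G$ is 2-geodesic but not fully geodesic. By Lemma~\ref{lem:cubic}, it has a shortcut tree~$T$ with a vertex $t$ of degree~3. The components of $T-t$ divide $L:=L(T)$ into sets $X_1,X_2,X_3$. Let $S$ and $S_i$ be the Steiner trees in~$H$ for $L$ and $L\setminus X_i$, respectively. The union of any two of the $S_i$ is connected and contains~$L$, so it contains~$S$ because $H$ is a tree. Thus each edge of $S$ lies in at least two of the~$S_i$, and by~(S2)
\[
2\sd_H(L)\le\sum_{i=1}^3\ell(S_i)\le\sum_{i=1}^3\sd_T(L\setminus X_i)=2\ell(T).
\]
This violates~(S1).
\end{proof}

\section{Shortcuts for cycles}\label{sec:cycles}

By Lemmas~\ref{lem:cubic} and~\ref{lem:balanced}, a counterexample to Theorem~\ref{thm:cycle} would have a cubic shortcut tree with a balanced edge. The theorem therefore follows from the next statement.

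\begin{proposition}\label{prop:main}
A cubic shortcut tree for a cycle has no balanced edge.
\end{proposition}

Let $T$ be any shortcut tree for a cycle~$C$, with $L:=L(T)$ of size at least three. After suppressing the vertices of $C$ outside~$L$, we have $V(C)=L$. For each non-empty $B\subsetneq L$, fix a shortest path $P(B)\sub C$ containing~$B$. Then
\begin{equation}\label{eq:short}
\ell(P(B))\le\sd_T(B)\le\ell(T)<\sd_C(L).
\end{equation}
So $P(B)$ misses a vertex of~$C$. In particular, it is an \emph{induced} path in~$C$.

The following observations correspond to \cite[Lemmas 5.2 and~5.4]{W}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Every side $X$ of an edge of $T$ is an interval of~$C$, and $P(X)=C[X]$.
\item[(b)] Any two adjacent edges of $C$ are together longer than any edge $f$ of~$C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $X$ and $L\setminus X$ lie in disjoint subtrees of~$T$, so $P(X)$ and $P(L\setminus X)$ have total length at most $\ell(T)<\sd_C(L)$. Their union contains~$L$ and thus cannot be connected. Hence $P(X)$ avoids $L\setminus X$.

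(b) Let $x$ be the common vertex of the two edges. By~\eqref{eq:short}, the path $P(L\setminus\{x\})$ equals $C-x$ and is shorter than $C-f$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) circle (2);
\coordinate (u) at (-0.5,0);
\coordinate (v) at (0.5,0);
\foreach \ang/\idx/\hub in {215/1/u,145/2/u,35/3/v,325/4/v}{
  \draw (\hub) -- (\ang:1.2);
  \filldraw[fill=gray!20] (\ang:1.2) -- (\ang-20:2) arc (\ang-20:\ang+20:2) -- cycle;
  \draw[line width=2pt] (\ang-20:2) arc (\ang-20:\ang+20:2);
  \node at (\ang:2.5) {$X_{\idx}$};
}
\draw (u) -- node[above] {$e$} (v);
\node at (90:2.35) {$f$};
\node at (270:2.35) {$f'$};
\end{tikzpicture}
\caption{The four branches at a balanced edge}
\label{fig:four}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that $T$ is cubic and $e=uv$ is balanced. The component of $T-e$ containing~$u$ consists of two branches $T_1,T_2$ that meet only in~$u$. The other component consists of two branches $T_3,T_4$ that meet only in~$v$. Let $X_i:=L\cap V(T_i)$. By Lemma~\ref{lem:basic}(a), the four sets~$X_i$ and the set $X_1\cup X_2$ are intervals. Exchanging $T_3$ and $T_4$ if necessary, we may assume that $X_1,X_2,X_3,X_4$ lie on $C$ in this order (Figure~\ref{fig:four}).

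Write $P_{ij}:=P(X_i\cup X_j)$. Each edge of $T$ lies in exactly two of the trees
\[
T_1\cup T_2,\qquad T_3\cup T_4,\qquad (T_1\cup T_3)+e,\qquad (T_2\cup T_4)+e.
\]
So (S2) gives
\begin{equation}\label{eq:upper}
2\ell(T)\ge\ell(P_{12})+\ell(P_{34})+\ell(P_{13})+\ell(P_{24}).
\end{equation}
Let $f,f'$ be the two edges of $C$ between $X_1\cup X_2$ and $X_3\cup X_4$, named so that $\ell(f)\le\ell(f')$. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:parallel}
\ell(P_{12})+\ell(P_{34})=\ell(C-f')-\ell(f)\ge\sd_C(L)-\ell(f).
\end{equation}

To get from $X_1$ to~$X_3$, the path $P_{13}$ must pass through all of~$X_2$ or all of~$X_4$. Likewise, $P_{24}$ contains $X_1$ or~$X_3$. As both paths are induced, they have a common subpath $Q=C[X_i\cup X_j]$ with $i$ odd and $j$ even. If $X_i\cup X_j$ is a side of~$e$, then $Q$ has at least three vertices and Lemma~\ref{lem:basic}(b) applies. Otherwise $Q$ contains $f$ or~$f'$. In both cases $\ell(Q)\ge\ell(f)$. Since $P_{13}\cup P_{24}$ is connected and contains~$L$, we obtain
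\begin{equation}\label{eq:cross}
\ell(P_{13})+\ell(P_{24})\ge\ell(P_{13}\cup P_{24})+\ell(Q)\ge\sd_C(L)+\ell(f).
\end{equation}
Substituting \eqref{eq:parallel} and \eqref{eq:cross} into \eqref{eq:upper} yields $\ell(T)\ge\sd_C(L)$, which violates~(S1).
\end{proof}

The proof of Theorem~\ref{thm:cycle} is now complete.

\section{Recovering the five shortcut trees}\label{sec:five}

Proposition~\ref{prop:main} also yields the structural form of the theorem, \cite[Theorem~5.1]{W}. To state it, let $\Theta$ be the graph formed by three parallel edges. For $0\le m\le3$, define a graph $G_m$ as follows. Take a cycle divided into intervals $L_1,L_2,L_3$, where $|L_i|=2$ for $i\le m$ and $|L_i|=1$ for $i>m$. For $i\le m$, join both vertices of~$L_i$ to a new vertex~$t_i$. For $i>m$, let $t_i$ be the vertex in~$L_i$. Finally, join $t_1,t_2,t_3$ to a new vertex~$t$. The added edges form a tree.

\begin{theorem}[\cite{W}]
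If $T$ is a shortcut tree for a cycle~$C$, then $T\cup C$ is a subdivision of $\Theta$, $G_0$, $G_1$, $G_2$ or~$G_3$.
\end{theorem}

\begin{proof}
Let $L:=L(T)$ and suppress all vertices of degree~2 in $T\cup C$. If $|L|=2$ we obtain~$\Theta$, so let $|L|\ge3$.

Suppose that $T-t$ has at least four components for some vertex~$t$, and let $X_1,\dots,X_4$ be the subsets of~$L$ in four of them. For each $j\in\{2,3,4\}$, some splitting of~$t$ makes $X_1\cup X_j$ a side. By Lemma~\ref{lem:basic}(a), the interval $X_1$ then has a neighbour on~$C$ in each of $X_2,X_3,X_4$, which is impossible.

So $T$ is cubic, and $|L|\le6$ by Lemma~\ref{lem:balanced} and Proposition~\ref{prop:main}. The tree $T-L$ has $|L|-2\le4$ vertices. It is not a path on four vertices, since the middle edge would be balanced. Hence it is a star with $m\in\{0,1,2,3\}$ edges. Each of the three branches of~$T$ at its centre contains one or two leaves, and these form an interval. Thus $T\cup C\cong G_m$.
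\end{proof}

Length-functions realizing all five graphs were found by Gollin, Heuer and Wei\ss{}auer~\cite{W}. For completeness, we verify a family of such examples. For~$\Theta$, give $T$ length~1 and both edges of~$C$ length~2.

For $G_m=T\cup C$, put $g:=2^{m+1}$, and let $x_i:=2^{i-1}$ for $i\le m$ and $x_i:=0$ for $i>m$. The three edges of $C$ between different intervals get length~$g$, and $tt_i$ gets length $g/2+x_i$. For $i\le m$, the edge inside~$L_i$ gets length~$2x_i$, and both edges from $t_i$ to~$L_i$ get length~$x_i$. Since $x_1+x_2+x_3=g/2-1$, we have, with $L=V(C)$,
\[
\ell(C)=4g-2,\qquad \sd_C(L)=3g-2,\qquad \ell(T)=3g-3,
\]
so (S1) holds. Condition (S2) is clear if $B$ lies within one~$L_i$. If $B$ meets exactly two intervals $L_i$ and~$L_j$, then $\sd_T(B)\ge g+2x_i+2x_j\ge\sd_C(B)$. If $B\subsetneq L$ meets all three, choose $v\in L_i\setminus B$ with $i$ as large as possible. Then $i\le m$ and
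\[
\sd_T(B)\ge\ell(T)-(x_1+\dots+x_i)=3g-2-2x_i=\ell(C-v)\ge\sd_C(B).
\]

\begin{proposition}[\cite{W}]
Theorem~\ref{thm:cycle} fails with 5 in place of~6.
\end{proposition}

\begin{proof}
Take $G_3=T\cup C$ with the lengths above. By~(S1), $C$ is not fully geodesic. Let $S$ be a Steiner tree in~$G_3$ for a non-empty set $B\subsetneq L$. If $T\sub S$, then $\ell(S)\ge\sd_T(B)\ge\sd_C(B)$. Otherwise each component $K$ of $S\cap T$ meets $L$ in a non-empty proper subset, and by~(S2) we can replace $K$ by a path in~$C$ that contains $V(K)\cap L$ and is no longer than~$K$. This turns $S$ into a connected subgraph of~$C$ containing~$B$, so again $\ell(S)\ge\sd_C(B)$. As $|L|=6$, the cycle is 5-geodesic.
\end{proof}

\end{document}
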